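\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Price of Transparency in Two-Sided Markets:\\ Tight Guarantees for Quality Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that knows the quality of its sellers can ban some of them and hide what it knows about the rest. We determine how much it can gain by hiding. Buyers differ in their willingness to pay for quality, and each class of sellers has its own supply curve. Consider the rule that discloses everything and bans sellers from the bottom until sales are at most the monopoly quantity. For every regular distribution of buyers, this rule earns at least a fraction $1-\eps(1+\eps)^{-1-1/\eps}$ of the revenue of any information structure, where $\eps$ bounds the elasticity of supply. The constant is tight. It equals $3/4$ for concave supply curves and is the reciprocal of the price of anarchy of selfish routing. With a suitable flat commission, the same rule earns the same fraction of the profit of the optimal two-sided mechanism. For arbitrary buyer distributions, full disclosure keeps the guarantee if buyers can be split at random into separate pools, and keeps half of it otherwise. Finally, in the isoelastic model of Light, Johari and Weintraub, a minimum quality standard with full disclosure is exactly optimal for all monotone hazard rate distributions and all seller populations if and only if the supply elasticity is at most one.
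\end{abstract}

\section{Introduction}

Online marketplaces know much more about their sellers than buyers do. They use this knowledge to decide who may sell and what buyers are told. Both decisions move prices, prices move supply, and supply changes the quality that buyers should expect behind each badge or rating. The design of ratings is therefore an information design problem with a market equilibrium inside it.

\citet{LJW} formulate this \emph{quality selection} problem. In their model with platform-set prices, they show that it is optimal to admit a single tier of sellers under two conditions. The first is that $mF(m)$ is convex, where $F$ is the distribution of buyers' types. This excludes every distribution with unbounded support and finite mean. The second is that a single tier is plentiful enough to serve the monopoly demand. They consider deterministic information structures and a common supply elasticity. Their analysis leaves open what a platform should do when good sellers are scarce, and whether it can then gain much from an elaborate rating system.

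In this paper we answer these questions with tight bounds. We allow arbitrary supply curves, so that pooling can cause or cure adverse selection. We also use a much stronger benchmark. The platform may randomize labels, ration either side of the market, and set buyers' prices and sellers' wages separately.

Our main result concerns a rule that we call the \emph{monopoly standard}. It reveals every seller's quality, lets prices clear the market, and bans sellers from the bottom until total sales do not exceed the monopoly quantity. Its only parameter is that quantity. Suppose that $F$ is regular and that supply elasticities are at most $\eps$, and put
\begin{equation}\label{eq:betaeps}
\beta_\eps=\max_{0\le y\le 1}y(1-y^\eps)=\eps(1+\eps)^{-1-1/\eps}.
\end{equation}
Theorem~\ref{thm:main} implies that the monopoly standard earns at least $1-\beta_\eps$ of the revenue of any information structure. With the flat commission $1-\beta_\eps$, it also earns at least $1-\beta_\eps$ of the profit of the optimal two-sided mechanism. The guarantee is about $85\%$ at $\eps=1/2$, exactly $75\%$ at $\eps=1$, and about $62\%$ at $\eps=2$. It is tight, and it does not depend on the demand curve, the number of quality levels, or their dispersion.

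We then drop regularity. Pooling now has a second use, because it irons the revenue curve. Theorem~\ref{thm:general} shows that random separation of buyers into pools is a complete substitute for this use. Without such separation, ironing is worth at most a factor of two, and this factor is attained. The proof splits any inventory of goods into two parts whose market-clearing revenues add up to at least the ironed revenue of the whole.

Finally, we solve the isoelastic model of \citet{LJW} exactly for the standard class of buyer distributions. If $F$ has a monotone hazard rate and the supply elasticity is at most one, hiding information is worthless, however scarce good sellers are. A minimum quality standard with full disclosure is then optimal among all information structures. At every elasticity above one this fails, even for exponential buyers (Theorem~\ref{thm:exact}).

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:toy} gives an example. Section~\ref{sec:model} sets out the model. Section~\ref{sec:approx} contains the guarantees and Section~\ref{sec:exact} the exact solution. Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

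\subsection{Related Literature}\label{sec:lit}

\noindent\textbf{Information design in markets.} Besides \citet{LJW}, the closest model is that of \citet{HS}, who study how disclosure changes consumer and producer surplus in a competitive market with elastic supply. In their baseline model all buyers value quality equally. Minimum quality standards go back to \citet{Leland}. \citet{Levin} shows that better information can reduce trade in the market of \citet{Akerlof}; our bounds limit the size of this effect when the platform observes quality. \citet{AFT} give robust guarantees for coarse disclosure about a single seller. We bound the opposite loss, from disclosing too much, in a market with many sellers.

\head{Nonlinear pricing.} Buyers have the preferences of \citet{MR}. With a fixed inventory, the optimal mechanism is found by ironing \citep{Myerson,BR}, and it may pool goods of different quality \citep{LM,KMS,BHM}. Lemma~\ref{lem:inventory} is a version of this known bound. For a single quality level, the factor two in Theorem~\ref{thm:general} is the familiar comparison of one posted price with an ironed revenue curve \citep{Hartline}. The difficulty with many levels is that each sale changes the price of every other level.

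\head{Two-sided market platforms.} \citet{HZ} show that a fixed commission earns $75\%$ of the optimal profit from an undifferentiated service with concave supply. Corollary~\ref{cor:main}(ii) carries this guarantee to markets with competing quality levels and to all elasticities, against a benchmark that may also conceal quality. \citet{NYK} and \citet{Birge} study simple fee schedules without information design. \citet{LMX} characterize optimal two-sided menus when sellers choose their quality.

\head{The price of anarchy.} The number $1/(1-\beta_\eps)$ is the price of anarchy of selfish routing with polynomial latencies of degree $\eps$ \citep{Rough}. We borrow the parameter $\beta$, and the rectangle inequality behind Lemma~\ref{lem:pigou}, from \citet{CSS}. Corollary~\ref{cor:main}(iii) is modeled on the bicriteria bound of \citet{RT}.

\section{A Simple Motivating Market}\label{sec:toy}

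A unit mass of buyers will each pay $q$ for a good of expected quality $q$. Ordinary sellers have quality $1/2$ and supply $w/2$ units at wage $w$. Star sellers have a large quality $X$ and a fixed supply of $1/(4(X-1))$ units. There is no commission.

Under full disclosure, ordinary sellers sell $1/4$ units at price $1/2$, and stars sell their supply at price $X$. As $X\to\infty$, the value of transactions tends to $1/8+1/4=3/8$. Suppose instead that the platform gives everyone the same label and sets the price to $1$. Ordinary sellers now supply $1/2$. Average quality is exactly $1$, so buyers accept the price, and the value of transactions tends to $1/2$.

Pooling works here as a subsidy. It moves income from sellers whose supply is fixed to sellers whose supply responds. If disclosure lowers a wage from $w$ to $v$, the sales that disappear are worth $v(s(w)-s(v))$, where $s$ is the supply curve. When $s$ is concave, this rectangle covers at most a quarter of the wage bill $ws(w)$.

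With heterogeneous buyers, all prices are linked and the equilibrium has no closed form. We show that the same rectangle still bounds the loss. The reason is that the platform's marginal revenue from an extra sale never exceeds its price, and the ban keeps marginal revenue from becoming negative.

\section{The Two-Sided Market Model}\label{sec:model}

\subsection{Preliminaries}

\noindent\textbf{Buyers.} There is a unit mass of buyers with unit demand. A buyer of type $m\ge0$ obtains $mq-p$ from expected quality $q$ at price $p$, and zero from not buying. Types have a distribution $F$ with finite positive mean. The platform may break buyers' ties. For $u\in(0,1]$ define
\[
P(u)=\sup\{m:\Pr[\text{type}\ge m]\ge u\},\qquad R(u)=uP(u),\qquad R(0)=0 .
\]
We call $F$ \emph{regular} if $R$ is concave. For distributions with a positive density this is the usual monotonicity of virtual values. For regular $F$, the function $R$ is continuous on $[0,1]$. Its smallest maximizer $u^*$ is the \emph{monopoly quantity}.

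\head{Sellers.} The platform sorts sellers into classes $i=1,\dots,n$ with expected qualities $0<x_1<\dots<x_n$. Put $x_0=0$ and $\Delta_i=x_i-x_{i-1}$. At a per-unit wage $w$, class $i$ supplies $s_i(w)$, and a fraction $a$ of the class supplies $as_i(w)$. Each $s_i$ is continuous, nondecreasing, and positive on $(0,\infty)$.

A number $\beta\in[0,1]$ is a \emph{Pigou bound} for the market if
\begin{equation}\label{eq:beta}
v\,\big(s_i(w)-s_i(v)\big)\le\beta\,w\,s_i(w)\qquad\text{for all $i$ and all }0\le v\le w .
\end{equation}
The value $\beta=1$ always works, and $\beta=0$ works when supply is fixed. Supply has \emph{elasticity at most $\eps$} if $s_i(yw)\ge y^\eps s_i(w)$ for all $i$, all $w$ and all $y\in(0,1]$. In that case $\beta_\eps$ is a Pigou bound. Concave supply curves have elasticity at most one, and $\beta_1=1/4$.

\head{Information structures.} Fix a commission $\gamma\in[0,1)$. An information structure assigns a fraction $a_{ij}$ of class $i$ to each of finitely many labels $j$, with $\sum_ja_{ij}\le1$. The remaining sellers are banned. Label $j$ has a price $p_j$ and supply $\sum_ia_{ij}s_i((1-\gamma)p_j)$. Its expected quality is the average of the $x_i$, weighted by these supplies. Buyers choose among labels, are matched uniformly within a label, and generate demands $d_j$ that must not exceed supply.

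\emph{Revenue} is the value of transactions, $\sum_jp_jd_j$. The platform's \emph{profit} is $\gamma$ times revenue. Let $\OPT_\gamma$ be the supremum of revenue over all information structures and prices.

\head{Mechanisms.} Our benchmark is broader. A \emph{mechanism} offers buyers a finite menu of options. Each option consists of a payment and a lottery over the classes and no trade. Each buyer takes a best option or stays out. Sellers are divided into finitely many groups. Group $j$ is a fraction $a_j$ of some class $i$, receives a wage $w_j\ge0$ per unit, and sells at most $a_js_i(w_j)$ units. The fractions within a class add up to at most one, and the units sold by each class are those delivered to buyers.

We write $B$ for buyers' total payments and $W$ for sellers' total earnings. The profit of the mechanism is $B-W$. An information structure with commission $\gamma$ is a mechanism with $W=(1-\gamma)B$.

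\subsection{Transparent Policies}

An information structure is \emph{transparent} if each label contains only one class. It is convenient to describe it by its \emph{sales vector} $\tau\in\mathbb R^n_+$. Let $T_i=\sum_{l\ge i}\tau_l$, with $T_1\le1$. For $T_i>0$, the highest prices at which buyers demand $\tau$, and the resulting revenue, are
\begin{equation}\label{eq:prices}
p_i(\tau)=\sum_{l\le i}\Delta_lP(T_l),\qquad
\pi(\tau)=\sum_i p_i(\tau)\tau_i=\sum_i\Delta_iR(T_i).
\end{equation}
At these prices the top $T_i$ buyers choose class $i$ or better. That no higher prices do so is shown in Step~1 of the proof of Lemma~\ref{lem:inventory}. Note that reducing any sales weakly raises all prices.

We call $\tau$ \emph{feasible} if $\tau_i\le s_i((1-\gamma)p_i(\tau))$ whenever $\tau_i>0$. The platform implements a feasible vector by admitting the fraction of each class that supplies exactly $\tau_i$. The best transparent revenue is thus the supremum of $\pi$ over feasible vectors.

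\begin{definition}
A feasible $\tau$ with $\tau_n>0$ is a \emph{threshold policy} if, for some $k$, the classes below $k$ are banned and the classes above $k$ are fully admitted. That is, $\tau_i=0$ for $i<k$ and $\tau_i=s_i((1-\gamma)p_i(\tau))$ for $i>k$. For regular $F$, a \emph{monopoly standard} is a sales vector with $\tau_n>0$ and
\begin{equation}\label{eq:standard}
T_i=\min\Big\{u^*,\ \sum_{l\ge i}s_l\big((1-\gamma)p_l(\tau)\big)\Big\}\qquad\text{for all }i .
\end{equation}
\end{definition}

A monopoly standard is a threshold policy. It either admits everyone or sells exactly $u^*$. In the second case the lowest admitted class trades at the monopoly price $P(u^*)$ per unit of quality.

\subsection{Remarks on the Assumptions}

\noindent\textbf{The isoelastic model.} In the first model of \citet{LJW}, a seller of quality $x$ produces $h$ units at cost $k(x)h^{\alpha+1}/(\alpha+1)$. This is the special case $s_i(w)=\mu_iw^\eps$ with $\eps=1/\alpha$. Each class is a cell of the platform's partition, and $x_i$ is its supply-weighted mean quality, which does not depend on the price. We call this the \emph{isoelastic model}.

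\head{Partial admission.} Instead of admitting a fraction of a class, the platform can admit all of it at the same price and leave some supply idle. This is the demand-constrained equilibrium of \citet[Section~5.6]{LJW}. Our policies are therefore available in their setting without randomization.

\head{The benchmark.} Mechanisms cover noisy ratings, subsidies between tiers, and markets in which buyers are rationed. If each seller has one unit and a private cost, random posted wages are without loss \citep{Myerson}. Up to the finiteness of menus, the benchmark is then the optimal incentive-compatible intermediary.

\section{Near-Optimality of Full Disclosure}\label{sec:approx}

\subsection{Regular Distributions}

\noindent\textbf{Main result.} One inequality compares the monopoly standard with every mechanism.

\begin{theorem}\label{thm:main}
Let $F$ be regular, let $\beta$ be a Pigou bound, and let $\gamma\in[0,1)$. A monopoly standard exists. Every monopoly standard $\tau$ satisfies
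\begin{equation}\label{eq:main}
\pi(\tau)\ \ge\ B-\frac{\beta}{1-\gamma}\,W
\end{equation}
for every mechanism, where $B$ and $W$ are the mechanism's payments and earnings.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}:

(i) A monopoly standard earns revenue at least $(1-\beta)\OPT_\gamma$.

(ii) If $0<\beta<1$, a monopoly standard with commission $\gamma=1-\beta$ earns at least $1-\beta$ times the profit of any mechanism.

(iii) If all buyers' types are multiplied by $1+\beta$, a monopoly standard in the new market earns revenue at least the value $\OPT_\gamma$ of the original market.
\end{corollary}

Part (i) bounds the value of hiding information. Part (ii) bounds the combined value of hiding information, rationing, and setting wages freely. Part (iii) is informative even when elasticities are unbounded. For any supply curves, doubling buyers' willingness to pay is worth at least as much as the best rating system. For concave supply curves, an increase of $25\%$ is enough.

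\subsection{Tightness of the Guarantees}

\begin{proposition}\label{prop:tight}
Fix $\eps>0$, $\gamma\in[0,1)$ and $\delta>0$.

(i) There is a market with identical buyers, two classes, and elasticity at most $\eps$ in which every transparent policy earns less than $(1-\beta_\eps+\delta)\OPT_\gamma$.

(ii) There is an isoelastic market with exponent $\eps$ and regular $F$ in which every threshold policy earns less than $(1-\beta_\eps+\delta)\OPT_\gamma$.

(iii) There is a market with identical buyers, one class, and elasticity at most $\eps$ in which commission $\gamma$ yields at most $1-\beta_\eps$ times the profit of the best mechanism.
\end{proposition}

By part (i), the worst-case ratio of $\OPT_\gamma$ to the best transparent revenue is exactly $1/(1-\beta_\eps)$ over regular markets with elasticity at most $\eps$. This ratio grows like $\eps/\ln\eps$. Part (ii) shows that the guarantee for threshold policies cannot be improved even in the isoelastic model. The loss there has a different source: cheap sellers of intermediate quality depress the prices of better sellers, and a single threshold cannot remove them. Part (iii) shows that no commission chosen from $\eps$ alone improves on Corollary~\ref{cor:main}(ii).

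\subsection{General Distributions}

For irregular $F$, we allow a separate admission quota for each class. We also consider \emph{random pools}. Here the platform divides buyers, independently of their types, into finitely many pools. It gives each pool its own share of every class and runs a transparent policy in each pool.

\begin{theorem}\label{thm:general}
Let $F$ be arbitrary, let $\beta$ be a Pigou bound, and let $\gamma\in[0,1)$. Fix a mechanism with payments $B$ and earnings $W$.

(i) Some transparent policy with random pools earns revenue at least $B-\beta W/(1-\gamma)$.

(ii) Some transparent policy without pools earns revenue at least $\frac12\big(B-\beta W/(1-\gamma)\big)$.

(iii) The factor $\frac12$ is best possible. With two classes and fixed supply, the best transparent revenue can be arbitrarily close to $\frac12\OPT_\gamma$.
\end{theorem}

With random pools, the guarantees of Corollary~\ref{cor:main}(i)--(ii) therefore hold for every $F$, up to an arbitrarily small loss. They remain tight, since pools do not help in the examples of Proposition~\ref{prop:tight}(i) and~(iii). Without pools, full disclosure secures $3/8$ of the optimum for every $F$ and all concave supply curves.

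To see the idea behind part (ii), mark the quantities at which $R$ touches its concave envelope. Go through the inventory from the best good to the worst, and deal the goods to two copies of the market. One copy rests at a marked quantity and earns the revenue there. The other receives all new goods until it has passed the first copy and reached the next marked quantity. Then they exchange roles. The resting copy earns the intercept of the envelope and the moving copy earns its slope.

\section{Optimality of Threshold Policies}\label{sec:exact}

We now return to the isoelastic model. We say that $F$ has a \emph{monotone hazard rate} if its support is an interval with endpoints $0\le\underline m<\overline m\le\infty$, its density $f$ is continuous on $[\underline m,\overline m)$ and positive on $(\underline m,\overline m)$, and $H=(1-F)/f$ is nonincreasing. Examples are the uniform, exponential and truncated normal distributions, and gamma and Weibull distributions with shape at least one.

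\begin{theorem}\label{thm:exact}
Consider the isoelastic model with exponent $\eps>0$ and any commission $\gamma\in[0,1)$.

(i) If $\eps\le1$ and $F$ has a monotone hazard rate, then a threshold policy attains $\OPT_\gamma$, for all qualities $x_i$ and all capacities $\mu_i$.

(ii) If $\eps>1$, there is a market with exponential $F$ and four classes in which some information structure earns strictly more than every transparent policy.
\end{theorem}

In the notation of \citet{LJW}, the condition $\eps\le1$ is $\alpha\ge1$: costs are at least as convex as a quadratic. Part (i) needs neither convexity of $mF(m)$ nor plentiful top sellers. It reduces the design problem to the choice of one cutoff, which need not be the monopoly standard.

The proof moves gradually from a given information structure to full disclosure and optimizes admissions along the way. The shadow value of capacity at quality $x$ includes the effect of an extra sale on the prices, and hence the supply, of all other sellers. We show that this value is convex in $x$ when $\eps\le1$, so that revealing information never hurts. When $\eps>1$, the effect on the supply of top sellers can be strong enough to destroy convexity.

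\section{Conclusions}\label{sec:concl}

For regular demand, the worst-case value of hiding seller quality is determined by the supply curves alone. A minimum quality standard with full disclosure attains the best possible guarantee, and it is exactly optimal in the isoelastic model under standard conditions.

Several questions remain. For irregular demand, elastic supply and no pools, we have determined the worst-case ratio only within a factor of two. In the isoelastic model, we do not know whether the gain over the best transparent policy is bounded uniformly in $\eps$. We have also assumed that the mean quality of a class does not change with its wage, and that sellers do not set their own prices.

\appendix
\section{Appendix}

\subsection{Proofs of Section \ref{sec:approx}}

For a given mechanism, let $\sigma_i$ be the sales and $W_i$ the earnings of class $i$, and let $Y_i=\sum_{l\ge i}\sigma_l$. We write $z^+=\max\{z,0\}$.

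\begin{lemma}\label{lem:inventory}
For each mechanism there is a finite set $\mathcal D\subset(0,1]$ with the following property. If $h$ is concave and nondecreasing on $[0,1]$, $h(0)=0$, and $h\ge R$ on $\mathcal D$, then $B\le\sum_i\Delta_ih(Y_i)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Count no trade as quality zero. Let $y_1<\dots<y_J$ be the positive expected qualities chosen by positive masses of buyers. Chosen options with the same expected quality have the same payment $t_k$. Chosen options of quality zero have nonpositive payments. Put $y_0=t_0=0$, let $D_k$ be the mass choosing quality at least $y_k$, and let $\mathcal D=\{D_1,\dots,D_J\}$.

Let $m$ be the infimum of the types choosing $y_k$. By single crossing, everyone who chooses at least $y_k$ has type at least $m$, so $m\le P(D_k)$. Buyers choosing $y_k$ weakly prefer it to $y_{k-1}$. Hence
\[
t_k-t_{k-1}\le P(D_k)(y_k-y_{k-1}).
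\]
Let $D(z)$ be the mass of buyers with expected quality above $z$. Summing over buyers gives
\[
B\le\sum_k(y_k-y_{k-1})R(D_k)\le\int_0^\infty h(D(z))\,dz .
\]

\textbf{Step 2.} Let $r(z)=\sum_{i:x_i>z}\sigma_i$. Apply Jensen's inequality to the function $(\cdot-t)^+$ and to each buyer's lottery. This gives $\int_t^\infty D\le\int_t^\infty r$ for all $t\ge0$.

Both $D$ and $r$ vanish beyond the highest quality sold, $\bar z$. For $z<\bar z$, let $g(z)$ be the left derivative of $h$ at $r(z)>0$. Then $g$ is a nonnegative, nondecreasing step function. It is thus a nonnegative combination of indicators of intervals $[t,\bar z)$, so $\int_0^{\bar z}g\,(D-r)\le0$. By concavity, $h(D)\le h(r)+g\,(D-r)$. Therefore $\int h(D)\le\int h(r)=\sum_i\Delta_ih(Y_i)$.
\end{proof}

\begin{lemma}\label{lem:pigou}
For each mechanism, each class $i$ and each $v\ge0$, we have $v\,(\sigma_i-s_i(v))^+\le\beta W_i$.
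\end{lemma}

\begin{proof}
Let the groups of class $i$ have fractions $a_j$, wages $w_j$ and sales $z_j\le a_js_i(w_j)$. Then $\sigma_i-s_i(v)\le\sum_j(z_j-a_js_i(v))$. A term with $w_j\le v$ is nonpositive. If $w_j>v$, then $a_j\ge z_j/s_i(w_j)$, and \eqref{eq:beta} gives
\[
v\,(z_j-a_js_i(v))\le z_j\,v\Big(1-\frac{s_i(v)}{s_i(w_j)}\Big)\le\beta w_jz_j .
\]
Sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} A monopoly standard exists.

Let $\eta=\min\{u^*,s_n((1-\gamma)x_nP(u^*))\}>0$, and consider the compact convex set of tail vectors with $u^*\ge T_1\ge\dots\ge T_n\ge\eta$. On this set the prices \eqref{eq:prices} are continuous and $p_n\ge x_nP(u^*)$. So the right side of \eqref{eq:standard} maps the set continuously into itself. Brouwer's theorem gives a fixed point.

\textbf{Step 2.} Inequality \eqref{eq:main} holds.

Let $\tau$ be a monopoly standard with prices $p_i$, and let $h(u)=R(\min\{u,u^*\})$. This function is concave, nondecreasing, and at least $R$. Put $g_i=0$ if $T_i=u^*$, and otherwise let $g_i$ be the left derivative of $h$ at $T_i$. In both cases $g_i$ is a supergradient of $h$ at $T_i$, and $0\le g_i\le h(T_i)/T_i=P(T_i)$. Hence $c_i=\sum_{l\le i}\Delta_lg_l$ satisfies $0\le c_i\le p_i$. By Lemma~\ref{lem:inventory},
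\[
B\le\sum_i\Delta_i\big[R(T_i)+g_i(Y_i-T_i)\big]=\pi(\tau)+\sum_ic_i(\sigma_i-\tau_i).
\]
If $c_i>0$, then $T_l<u^*$ for some $l\le i$, and so $T_i<u^*$. By \eqref{eq:standard}, class $i$ is then fully admitted: $\tau_i=s_i(v_i)$ with $v_i=(1-\gamma)p_i$. Lemma~\ref{lem:pigou} gives
\[
c_i(\sigma_i-\tau_i)\le p_i\,(\sigma_i-s_i(v_i))^+\le\frac{\beta W_i}{1-\gamma}.
\]
The outer inequality is trivial if $c_i=0$. Sum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), put $W=(1-\gamma)B$ in \eqref{eq:main}. For (ii), the choice $\gamma=1-\beta$ gives $\gamma\pi(\tau)\ge(1-\beta)(B-W)$. For (iii), take an information structure with revenue $B$ in the original market. Multiply buyers' payments by $1+\beta$ and leave wages unchanged. This is a mechanism in the new market, with payments $(1+\beta)B$ and earnings $(1-\gamma)B$. Then \eqref{eq:main} gives $\pi(\tau)\ge B$.
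\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Let $y=(1+\eps)^{-1/\eps}$, so that $1-\beta_\eps=1-y+y^{1+\eps}$. In parts (i) and (ii) we take $\gamma=0$. For other values of $\gamma$, replace $s_i(w)$ by $s_i(w/(1-\gamma))$.

(i) All buyers have type $1$. Class 1 has quality $y$ and supply $w^\eps/2$. Class 2 has quality $X>2$ and fixed supply $\eta/2$, where $\eta=(1-y)/(X-1)$. Pooling both classes at price $1$ gives expected quality $1$ and revenue $(1+\eta)/2$. In a transparent policy no class sells at a price above its quality. So revenue is at most $(y^{1+\eps}+\eta X)/2$, which tends to $(1-\beta_\eps)/2$ as $X\to\infty$.

(ii) Fix an integer $N$ and let $M\to\infty$. The $o(1)$ terms below are uniform over policies. Put $D_k=M^{-3k}$ and
\[
R(u)=\sum_{k=1}^NM^{2k}\min\{u,D_k\}.
\]
This is concave, and $P(u)=R(u)/u$ defines a regular distribution. Summing the geometric series on either side of $k$ gives, for large $M$,
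\begin{equation}\label{eq:est}
\min\{\theta,1\}\le M^kR(\theta D_k)\le\min\{\theta,1\}+6/M\qquad(0<\theta\le2M).
\end{equation}
At each scale $k=1,\dots,N$ there are two classes. The \emph{discount} class has quality $(1-y)M^k$ and supply $MD_k(w/M^{3k-1})^\eps$. The \emph{premium} class has quality $M^k$ and supply $D_k(w/M^{3k})^\eps$.

\textbf{Step 1.} We have $\OPT_0\ge N-o(1)$.

Ban all discount classes, and let the premium classes at scales $k$ and above sell $(1-1/M)^\eps D_k$ in total. By \eqref{eq:prices} and \eqref{eq:est}, the premium price at scale $k$ is at least $(1-1/M)M^{3k}$. So these sales are feasible. They earn at least $N(1-1/M)^{1+\eps}$.

\textbf{Step 2.} For any feasible vector, total sales at scales $k$ and above are at most $2MD_k$.

We have $p_i\le x_iP(T_i)\le x_iP(\tau_i)$. If premium class $k$ sold at least $2D_k$, then by \eqref{eq:est} its price would be below $M^{3k}$ and its supply below $D_k$. If discount class $k$ sold at least $MD_k$, its price would be at most $(1-y)(1+6/M)M^{3k-1}<M^{3k-1}$ and its supply below $MD_k$. Both are impossible. Summing over scales proves the claim. In particular, total sales above scale $k$ are at most $2D_k/M^2$.

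\textbf{Step 3.} Every threshold policy earns at most $1+N(1-\beta_\eps)+o(1)$.

Let $T_k^d$ and $T_k^p$ be the tails at the two classes of scale $k$. Their two terms in $\pi=\sum_i\Delta_iR(T_i)$ add up to at most
\[
C_k=(1-y)M^kR(T_k^d)+yM^kR(T_k^p).
\]
By \eqref{eq:est} and Step~2, $C_k\le1+o(1)$ always, and $C_k=o(1)$ if both classes are banned.

Suppose that both classes are fully admitted. The discount price is at least
\[
\tfrac12(1-y)M^kP(2MD_k)\ge\tfrac14(1-y)M^{3k-1}.
\]
Hence $T^d_k\ge((1-y)/4)^\eps MD_k$. By \eqref{eq:est}, the discount price is then at most $M^kP(T_k^d)=o(M^{3k})$. Write $T_k^p=\theta D_k$. If $\theta\ge y^\eps$, then $P(T^p_k)\le(1+o(1))M^{2k}$, so the premium price is at most $(y+o(1))M^{3k}$. The premium supply curve and Step~2 now give $\theta\le y^\eps+o(1)$, which of course also holds if $\theta<y^\eps$. Thus $C_k\le1-y+y^{1+\eps}+o(1)$.

At most one scale is neither fully banned nor fully admitted, which proves Step~3. To finish, take $N>2/\delta$ and then $M$ large.

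(iii) Let all buyers have type $1$ and all sellers have quality $1$. If $\gamma\le1-\beta_\eps$, take a fixed supply of $1$. The best mechanism earns $1$ and the commission earns at most $\gamma$. If $\gamma>1-\beta_\eps$, take $s(w)=w^\eps$. The best mechanism earns at least $\max_w(1-w)w^\eps=\beta_\eps^\eps$. The commission earns at most $\gamma(1-\gamma)^\eps$. This expression decreases for $\gamma\ge1/(1+\eps)$, and $1-\beta_\eps>1/(1+\eps)$. So it is at most $(1-\beta_\eps)\beta_\eps^\eps$.
\end{proof}

The next lemma adjusts a sales plan to the sellers' response.

\begin{lemma}\label{lem:thin}
Fix a mechanism. Let $\tau$ be a sales vector with $\tau_i=\lambda_i\sigma_i$ for some $\lambda_i\ge0$. There is a sales vector $\tau'\le\tau$ such that $\tau'_i\le\lambda_is_i((1-\gamma)p_i(\tau'))$ whenever $\tau_i'>0$, and
\[
\pi(\tau')\ge\pi(\tau)-\frac{\beta}{1-\gamma}\sum_i\lambda_iW_i .
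\]
\end{lemma}

\begin{proof}
If $\tau_i>0$, put $v_i=(1-\gamma)p_i(\tau)$ and $\tau_i'=\lambda_i\min\{\sigma_i,s_i(v_i)\}$. Otherwise put $\tau_i'=0$. Since $\tau'\le\tau$, prices weakly rise, and this gives the supply inequality. It also gives
\[
\pi(\tau)-\pi(\tau')\le\sum_{i:\tau_i>0}\lambda_i\,p_i(\tau)\,(\sigma_i-s_i(v_i))^+ .
\]
Apply Lemma~\ref{lem:pigou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\mathcal D$ from Lemma~\ref{lem:inventory}. Let $h$ be the least concave nondecreasing function on $[0,\infty)$ with $h(0)=0$ and $h\ge R$ on $\mathcal D$. Then $B\le\sum_i\Delta_ih(Y_i)$. If $h=0$, parts (i) and (ii) are trivial. Otherwise there are points $0=u_0<u_1<\dots<u_K\le1$ such that $h(u_k)=R(u_k)$, the function $h$ is linear between consecutive points, and $h$ is constant after $u_K$.

(i) Let $\omega$ be uniform on $(0,1)$. For $r\in[u_k,u_{k+1})$, put $\Phi_\omega(r)=u_{k+1}$ if $\omega<(r-u_k)/(u_{k+1}-u_k)$, and $\Phi_\omega(r)=u_k$ otherwise. For $r\ge u_K$, put $\Phi_\omega(r)=u_K$. Each $\Phi_\omega$ is nondecreasing and vanishes at zero. Moreover,
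\[
\mathbb E\,\Phi_\omega(r)=\min\{r,u_K\},\qquad\mathbb E\,R(\Phi_\omega(r))=h(r).
\]
Let $\tau^\omega$ be the sales vector with tails $\Phi_\omega(Y_i)$. It takes finitely many values and satisfies $\mathbb E\,\pi(\tau^\omega)\ge B$ and $\mathbb E\,\tau^\omega_i\le\sigma_i$. Put $\lambda_i^\omega=\tau_i^\omega/\sigma_i$. If $\sigma_i=0$, then $\tau_i^\omega=0$ and we put $\lambda_i^\omega=0$.

Form one pool for each value of $\tau^\omega$, with a mass of buyers equal to its probability. Give the pool a share of class $i$ equal to this mass times $\lambda_i^\omega$. The shares add up to $\mathbb E\,\lambda_i^\omega\le1$. Apply Lemma~\ref{lem:thin} in each pool, with sales measured per buyer, and take expectations.

(ii) \textbf{Step 1.} There are nondecreasing functions $L_0,L_1:[0,\infty)\to[0,u_K]$ such that, for all $r\ge0$,
\begin{equation}\label{eq:split}
L_0(r)+L_1(r)=\min\{r,u_{K-1}+u_K\},\qquad R(L_0(r))+R(L_1(r))\ge h(r).
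\end{equation}

Put $u_{-1}=0$ and read the subscripts of $L$ modulo two. For $k=0,\dots,K-1$ and $r\in[u_{k-1}+u_k,\ u_k+u_{k+1}]$, define
\[
L_k(r)=u_k,\qquad L_{k+1}(r)=r-u_k .
\]
These definitions agree at common endpoints. Extend both functions as constants beyond $u_{K-1}+u_K$. Monotonicity and the identity in \eqref{eq:split} are immediate.

On the $k$th interval we have $0\le r-u_k\le u_{k+1}$, so $R(r-u_k)\ge(r-u_k)P(u_{k+1})$. By concavity, the right derivative of $h$ at $u_k$ is at most $h(u_{k+1})/u_{k+1}=P(u_{k+1})$. Hence
\[
h(r)\le R(u_k)+(r-u_k)P(u_{k+1})\le R(u_k)+R(r-u_k).
\]
Beyond the last interval, one of the two functions equals $u_K$, and $R(u_K)=h(r)$. This proves Step~1.

\textbf{Step 2.} For $e=0,1$, let $\tau^e$ be the sales vector with tails $L_e(Y_i)$. By \eqref{eq:split}, $\tau_i^0+\tau_i^1\le\sigma_i$ and $\pi(\tau^0)+\pi(\tau^1)\ge B$. Write $\tau^e_i=\lambda_i^e\sigma_i$ with $\lambda_i^0+\lambda_i^1\le1$. Lemma~\ref{lem:thin} turns $\tau^0$ and $\tau^1$ into two feasible vectors whose revenues add up to at least $B-\beta W/(1-\gamma)$. Take the better one.

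(iii) Let $0<\delta<\theta<1$ and $0<\eta<1$. A mass $\delta$ of buyers has type $\theta/\delta$, and the rest have type $1$. Thus $R(u)=u\theta/\delta$ for $u\le\delta$, and $R(u)=u$ for $u>\delta$. The two classes have qualities $\eta$ and $1$, and fixed supplies $1-\theta$ and $\theta$. By \eqref{eq:prices}, transparent revenue is at most $\eta+(1-\eta)\theta$.

Now give one label to $\delta$ units of the better class, and pool all other units under a second label. The second label has quality $q=(\theta-\delta+\eta(1-\theta))/(1-\delta)$. Prices $q+(1-q)\theta/\delta$ and $q$ clear the market and earn $q+(1-q)\theta$. As $\delta,\eta\to0$, the ratio of the transparent bound to this revenue tends to $1/(2-\theta)$. Let $\theta\to0$.
\end{proof}

\subsection{Proofs of Section \ref{sec:exact}}

We absorb the factor $(1-\gamma)^\eps$ into the capacities and take $\gamma=0$. Throughout, $F$ has a monotone hazard rate.

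Since $R'(u)=m-H(m)$ at $m=P(u)$, the function $R$ is strictly concave and $u^*$ is its only maximizer. If $u^*=1$, then $\underline m-1/f(\underline m)\ge0$, so $f(\underline m)>0$. In all cases $P$ is positive and continuously differentiable on $(0,u^*]$, with $P'=-1/f(P)$.

\begin{lemma}\label{lem:kkt}
Let the supply curves be $\kappa_i(t)w^\eps$, where $\kappa(t)=\kappa+t\xi\ge0$ for $t$ in a compact interval $I$. Let $\delta\ge0$. The problem of maximizing $\pi(\tau)+\delta t$ over $t\in I$ and feasible $\tau$ has a solution.

Let $(\tau,t)$ be a solution at which all $\kappa_i(t)$ are positive. Then $\tau_n>0$ and $T_1\le u^*$. Write $m_i=P(T_i)$ and $p_i=p_i(\tau)$. There are numbers $\theta_i\in[0,1)$ and $\omega\ge0$, with $\omega=0$ if $T_1<1$, for which the quantities
\[
b_i=1+\frac\eps{T_i}\sum_{l\ge i}\theta_l\tau_l,\qquad g_i=m_i-b_iH(m_i),\qquad
\nu_i=-\omega+\sum_{l\le i}\Delta_lg_l,\qquad c_i=p_i^\eps\nu_i^+
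\]
have the following properties.

(a) $\theta_i=\nu_i^+/p_i$. If $\tau_i>0$, then $\nu_i\ge0$. If $\nu_i>0$, then $\tau_i=\kappa_i(t)p_i^\eps$.

(b) If $t<\max I$, then $\delta+\sum_ic_i\xi_i\le0$.

(c) For $i<n$ there is a function $b$ on $[m_i,m_{i+1}]$ with $b(m_i)=b_i$ and $b(m_{i+1})=b_{i+1}$ such that, with $\bar\theta=\max_l\theta_l$,
\[
b'=\frac{b-1-\eps\theta_i}{H},\qquad 1+\frac{\eps}{T_i}\sum_{l>i}\theta_l\tau_l\ \le\ b\ \le\ 1+\eps\bar\theta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} The objective is continuous. The feasible set is compact, because $p_i$ is continuous wherever $\tau_i>0$. So a solution exists.

If $T_1>u^*$, replace every $T_i$ by $\min\{T_i,u^*\}$. Sales fall and prices rise, so the new vector is feasible, and its revenue is strictly higher. Hence $T_1\le u^*$. Suppose that $\tau_n=0$. Move a small mass of sales from the highest active class to class $n$, or add a small mass if $\tau=0$. The prices of the previously active classes do not change, and class $n$ receives at least $x_nP(u^*)$. This is feasible and raises revenue. Hence $\tau_n>0$.

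\textbf{Step 2.} Near the solution, the nonlinear constraints are $\tau_ip_i(\tau)^{-\eps}\le\kappa_i(t)$, and they are continuously differentiable. The other constraints, $\tau\ge0$, $T_1\le1$ and $t\in I$, are linear. The direction $(-\tau,0)$ respects the linear constraints. It strictly relaxes each binding nonlinear constraint, since such a constraint has $\tau_i>0$ and prices rise along this direction. So the Karush--Kuhn--Tucker conditions hold.

Let $c_i\ge0$ be the multipliers of the nonlinear constraints, let $\omega\ge0$ be that of $T_1\le1$, and put $\theta_i=c_i/p_i^{1+\eps}$. We have
\[
\frac{\partial p_k}{\partial\tau_i}=\sum_{l\le\min\{i,k\}}\Delta_lP'(T_l),\qquad T_lP'(T_l)=-H(m_l).
\]
So the derivative of the Lagrangian in $\tau_i$ is $\nu_i-c_ip_i^{-\eps}$. This is nonpositive, and it is zero if $\tau_i>0$. If $\tau_i=0$, the $i$th constraint is slack, so $c_i=0$ and $\nu_i\le0$. In both cases $c_i=p_i^\eps\nu_i^+$. Complementary slackness gives the rest of (a). Since $g_l<m_l$, we have $\nu_i<p_i$ and so $\theta_i<1$. The condition in $t$ is (b).

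\textbf{Step 3.} For (c), take
\[
b(m)=1+\eps\,\frac{\sum_{l>i}\theta_l\tau_l+\theta_i\,\big(1-F(m)-T_{i+1}\big)}{1-F(m)} .
\]
The fraction is a weighted average of the $\theta_l$, and $T_{i+1}\le1-F(m)\le T_i$. This gives the bounds. Differentiation gives the formula for $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
Steps 1 and 2 concern any solution described in Lemma~\ref{lem:kkt}.

\textbf{Step 1.} For $i<n$,
\begin{equation}\label{eq:slope}
g_{i+1}-g_i\ge(1-\eps\bar\theta)(m_{i+1}-m_i).
\end{equation}

By (c), $b'\le\eps\bar\theta/H$. Since $H$ is nonincreasing,
\[
b_{i+1}H(m_{i+1})-b_iH(m_i)\le(b_{i+1}-b_i)H(m_{i+1})\le\eps\bar\theta\int_{m_i}^{m_{i+1}}\frac{H(m_{i+1})}{H(m)}\,dm\le\eps\bar\theta\,(m_{i+1}-m_i).
\]
This proves \eqref{eq:slope}. Because $\eps\le1$, the $g_i$ are nondecreasing.

\textbf{Step 2.} The numbers $c_i$ are the values at $x_i$ of a nonnegative convex function.

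Let $p(\cdot)$ and $\nu(\cdot)$ be the piecewise linear functions on $[0,x_n]$ with $p(0)=0$, $\nu(0)=-\omega$, and slopes $m_i$ and $g_i$ on $(x_{i-1},x_i)$. Both are convex. Put $c=p^\eps\nu^+$. Since $\nu(0)\le0$, the set where $\nu>0$ is empty or an upper interval, and $\nu$ increases on it. Below that interval $c=0$. On it, $c'=g_ip^\eps+\eps\nu m_ip^{\eps-1}$ is positive and jumps weakly upward at each $x_i$. It remains to check the sign of
\[
c''=\eps m_ip^{\eps-2}\big(2g_ip-(1-\eps)\nu m_i\big)
\]
at points of $(x_{i-1},x_i)$ with $\nu>0$.

Let $\rho=\max_{l\le i}g_l/m_l$, attained at $l=k$. Then $\nu\le\rho p$ and $0<\rho<1$. By \eqref{eq:slope},
\[
g_i\ge\rho m_k+(1-\eps)(m_i-m_k)\ge(1-\eps)\rho m_i .
\]
Hence $g_ip\ge(1-\eps)\nu m_i$, and $c''\ge0$.

\textbf{Step 3.} No information structure beats the best transparent policy.

Take an information structure with revenue $B$. Label $j$ has capacity $k_j=\sum_ia_{ij}\mu_i$ and quality $q_j=\sum_ia_{ij}\mu_ix_i/k_j$. We discard labels of zero capacity. Form a grid from all the $x_i$ and all the $q_j$. On this grid, let $\kappa^0$ record the capacities of the labels and let $\kappa^1$ record those of the classes.

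Let $V(\kappa)$ be the best transparent revenue in the market that has one class at each grid point and capacities $\kappa$. Then $B\le V(\kappa^0)$, and $V(\kappa^1)$ is the best transparent revenue in the actual market.

Fix $\delta\in(0,1)$. Apply Lemma~\ref{lem:kkt} on the grid, with $\kappa(t)=(1-t)\kappa^0+t\kappa^1$ and $I=[\delta,1]$. Suppose that a solution has $t<1$. Then all capacities are positive. Step~2 and Jensen's inequality give
\[
\sum_jk_jc(q_j)\le\sum_{i,j}a_{ij}\mu_ic(x_i)\le\sum_i\mu_ic(x_i).
\]
This says that the inner product of $c$ with $\xi=\kappa^1-\kappa^0$ is nonnegative, contradicting (b). So $t=1$ at every solution, and $V(\kappa^1)+\delta\ge V(\kappa(\delta))$.

Multiplying a feasible sales vector for $\kappa^0$ by $1-\delta$ weakly raises prices and gives a feasible vector for $\kappa(\delta)$. Hence $V(\kappa(\delta))\ge(1-\delta)B$. Letting $\delta\to0$ gives $V(\kappa^1)\ge B$.

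\textbf{Step 4.} An optimal transparent policy is a threshold policy.

Apply Lemma~\ref{lem:kkt} to the actual market, with $I$ a single point. Let $k$ be the lowest class with $\tau_k>0$. If $k=n$ we are done. Otherwise, $\nu_k\ge0\ge\nu(0)$ and convexity give $g_k\ge0$. Since $m_{k+1}>m_k$ and $\eps\bar\theta<1$, inequality \eqref{eq:slope} gives $g_i>0$ for all $i>k$. Hence $\nu_i>0$ for $i>k$, and these classes are fully admitted by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
Let $F$ be exponential with mean one, so that $P(u)=\ln(1/u)$, $H=1$ and $u^*=1/e$. The four classes have qualities $1,\ 1+\eta,\ 1+2\eta,\ 2$ and capacities $1,\ \zeta,\ \zeta,\ \rho$, where $\eta\le1/4$ and $\zeta\le\rho$. We choose $\rho$ small, then $\zeta$, and then $\eta$. Put $d=(\eps-1)/4>0$ and $L=\ln(1/\rho)$.

For $t\in[0,\zeta/2]$, move capacity $t$ from each of classes 1 and 3 to the label of class 2. The quality of that label remains $1+\eta$, so this corresponds to $\xi=(-1,2,-1,0)$. Suppose that no information structure beats an optimal transparent vector $\tau$. Then $(\tau,0)$ solves the problem in Lemma~\ref{lem:kkt} with $\delta=0$, and (b) gives
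\begin{equation}\label{eq:contra}
2c_2-c_1-c_3\le0 .
\end{equation}
Here $\omega=0$, all $m_i$ and $p_i$ are at least $1$, and $g_i=m_i-b_i$ with $1\le b_i\le1+\eps$.

\textbf{Step 1.} Choice of $\rho$.

Feasibility gives $\tau_i\le\rho\,(2\ln(1/\tau_i))^\eps$ for $i\ge2$ whenever $\tau_i>0$. So $T_2\to0$ as $\rho\to0$, uniformly in $\zeta$ and $\eta$. For small $\rho$ we therefore have $g_2,g_3,g_4>0$.

The constraint of class 1 is slack, since $\tau_1\le1/e$. So $g_1=\nu_1\le0$. If $\tau_1=0$, then $g_1=g_2>0$, which is impossible. Hence $\tau_1>0$ and $\nu_1=0$. It follows that $\nu_2,\nu_3,\nu_4>0$ and that these classes are fully admitted. In particular $\tau_2\ge\zeta$ and $\tau_4\ge\rho$, so $m_i\le L$ and $p_i\le2L$ for all $i$.

Also $p_4-\nu_4=\sum_l\Delta_lb_l\le2(1+\eps)$, while $p_4\ge m_4/2\to\infty$ as $\rho\to0$. So $\theta_4\to1$. Fix $\rho$ small enough that $\eps\theta_4\ge1+3d$.

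\textbf{Step 2.} Choice of $\zeta$ and $\eta$.

Since $\tau_2+\tau_3\le2\zeta(2L)^\eps$ and $\tau_4\ge\rho$, we can fix $\zeta$ small enough that $\eps\theta_4\tau_4/T_2\ge1+2d$. By (c), $b\ge2+2d$ on $[m_2,m_3]$. Next, $\theta_2=\eta g_2/p_2\le\eta L$, so $\eps\theta_2\le d$ for small $\eta$. Then $b'\ge1+d$ on $[m_2,m_3]$. Since $m_3-m_2=\ln(T_2/T_3)\ge\tau_2/T_2\ge\zeta$, we obtain $g_2-g_3\ge d\zeta$.

Finally, $c_1=0$, $c_2=\eta g_2p_2^\eps$, $c_3=\eta(g_2+g_3)p_3^\eps$ and $p_3-p_2\le\eta L$. Therefore
\[
\frac{2c_2-c_1-c_3}{\eta}=(g_2-g_3)p_2^\eps-(g_2+g_3)(p_3^\eps-p_2^\eps)\ \ge\ d\zeta-\eps(2L)^{\eps}L\eta .
\]
This is positive for small $\eta$, contradicting \eqref{eq:contra}.
\end{proof}

\end{document}
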